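\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\title[Uniform mixed charts and applications]{Uniform mixed charts and applications to the Hawking--King--McCarthy theorem in low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we find how regular a Lorentzian metric tensor must be in order to be determined by its time separation function. For a class of moduli of continuity $\mu$ that includes the H\"older and log-Lipschitz moduli, we prove that the Hawking--King--McCarthy isometry theorem holds for spacetimes of class $C^{0,\mu}$ if and only if $\mu$ satisfies Osgood's condition. This settles a question of Braun. For $C^{0,\alpha}$ spacetimes of dimension $n+1$, where the theorem fails, we show that a homeomorphism preserving time separation is still a $C^{1,\alpha}$ isometry outside a closed set of zero $(n+1-\alpha)$-dimensional Hausdorff measure, and that this dimension is optimal. The proofs use charts, similar in some respects to the uniform Temple charts of Meco, Sakovich and Sormani, which take their time coordinate from one spacetime and their space coordinates from the other.
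\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Recall that the \emph{time separation}, $\tau(p,q)$, of two points in a spacetime, $(N^{n+1},g)$, is the supremum of the Lorentzian lengths of the future causal curves from $p$ to $q$, and is zero when there are no such curves. A map $F:N_1\to N_2$ \emph{preserves time separation} if
\be\label{eq:pres}
    \tau_2(F(p),F(q))=\tau_1(p,q) \quad\text{for all } p,q\in N_1.
\ee
By a theorem of Hawking, King and McCarthy \cite{HKM}, a bijection with this property between smooth strongly causal spacetimes with $n\ge2$ is a smooth isometry. The function $\tau$ makes sense as soon as $g$ is continuous, and it takes the place of the metric tensor in synthetic Lorentzian geometry \cite{KS}. One would therefore like to know when it still determines $g$.

Braun \cite[Theorem 1.5]{Braun-reg} recently considered strongly causal metrics of class $C^{k,\alpha}$, where $k\ge 0$ and $\alpha\in(0,1]$. He proved that a \emph{locally bi-Lipschitz} homeomorphism satisfying \eqref{eq:pres} is an isometry of class $C^{k+1,\alpha}$, and he left open whether the bi-Lipschitz hypothesis can be dropped. The question does not arise in Riemannian geometry, where distance preserving maps are automatically locally bi-Lipschitz, and are of class $C^{1,\alpha}$ when the metrics are $C^{0,\alpha}$ (see Taylor \cite{Taylor}, and \cite{Braun-reg} for the history). The Lorentz group, however, is not compact, so nothing obvious prevents $F$ from boosting by an unbounded amount.

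In this article we answer Braun's question and locate the exact threshold. We call $\mu:(0,\infty)\to(0,\infty)$ an \emph{admissible modulus} if $\mu(r)/r$ is nonincreasing and $\mu(r)/r^\beta$ is nondecreasing for some $\beta>0$. Examples are $r^\alpha$ with $\alpha\in(0,1]$, and $r|\log r|^\theta$ with $\theta>0$, continued linearly away from $r=0$. A spacetime is \emph{of class $C^{0,\mu}$} if locally the components of its metric have a multiple of $\mu$ as a modulus of continuity.

\begin{thm}\label{thm:main}
    Let $n\geq 1$ and let $\mu$ be an admissible modulus.
    \begin{enumerate}
        \item Suppose that $\mu$ satisfies Osgood's condition
        \be\label{eq:Osgood}
            \int_0^1\frac{dr}{\mu(r)}=\infty.
        \ee
        Then every homeomorphism $F$ that preserves time separation between strongly causal spacetimes, $(N_i^{n+1},g_i)$, $i=1,2$, of class $C^{0,\mu}$ is a $C^{1,\mu}$ diffeomorphism with $F^*g_2=g_1$.
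        \item Suppose that \eqref{eq:Osgood} fails. Then there are globally hyperbolic spacetimes, $(N_i^{n+1},g_i)$, $i=1,2$, of class $C^{0,\mu}$ and a homeomorphism between them that preserves time separation, although no $C^1$ diffeomorphism between them is an isometry. No homeomorphism $N_1\to N_2$ satisfying \eqref{eq:pres} is locally Lipschitz.
    \end{enumerate}
\end{thm}

Thus the bi-Lipschitz hypothesis in Braun's theorem can be dropped exactly when $k+\alpha\geq 1$. The threshold is nevertheless not Lipschitz continuity: the isometry theorem holds for the modulus $r|\log r|$ and fails for $r|\log r|^\theta$ whenever $\theta>1$. Some restriction on the modulus is to be expected, since Calabi and Hartman \cite{CH} showed that isometries of merely continuous Riemannian metrics need not be $C^1$.

Our method has parallels with the work of Meco, Sakovich and Sormani \cite{MSS}, who proved an isometry theorem for the null distance on smooth spacetimes by constructing Temple's null coordinate charts \cite{Temple} uniformly. The time coordinate of such a chart is a causally monotone function which is not everywhere differentiable. They obtain injectivity from causality and a uniform domain from Brouwer's invariance of domain. They then obtain a uniform gradient bound by reading a Lorentzian identity, the eikonal equation, as a statement about a Riemannian norm. We have no geodesic flow from which to build Temple charts, but the same three steps apply to the \emph{mixed chart}
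\be\label{eq:mixed-intro}
    \Theta(p)=(F^0(p),p^1,\ldots,p^n),
\ee
where $F^0$ is the time coordinate of $F$. The relevant identity is now $F^*g_2=g_1$, which for Minkowski metrics can be rearranged as follows:
\be\label{eq:swap-intro}
    -dt_1^2+|d\vec x_1|^2=-dt_2^2+|d\vec x_2|^2
    \quad\Longleftrightarrow\quad
    dt_2^2+|d\vec x_1|^2=dt_1^2+|d\vec x_2|^2.
\ee
In a mixed chart, then, $F$ is represented by an almost isometric map of Euclidean space, however large its boost may be. For linear maps this exchange is the Potapov--Ginzburg transform \cite{AI}, and our use of it resembles Minty's parametrization of monotone graphs \cite{Minty}.

In Section~\ref{sec:Prelim} we study the \emph{singular set}, $Z\subset N_1$, consisting of the points which have no neighborhood on which $F$ is Lipschitz. We show that $F$ is a $C^{1,\mu}$ isometry away from $Z$, and that $|DF|$ blows up at $Z$. In Section~\ref{sec:charts} we construct the mixed charts and prove our main estimate, Proposition~\ref{prop:main}. It states that the reciprocal, $1/\partial_0F^0$, of the Lorentz factor of $F$ extends by zero across $Z$ to a function with the same modulus of continuity as the metrics.

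Section~\ref{sec:app} contains the applications. In Section~\ref{sec:small} we show how much of the isometry theorem survives when \eqref{eq:Osgood} fails. We fix a smooth Riemannian metric on $N_1$, put $d_Z=\min\{1,\dist(\cdot,Z)\}$, and agree that $1/\mu(0)=\infty$.

\begin{thm}\label{thm:singular}
    Let $\mu$ be an admissible modulus and let $F$ be a homeomorphism that preserves time separation between strongly causal spacetimes, $(N_i^{n+1},g_i)$, $i=1,2$, of class $C^{0,\mu}$. Then $F:N_1\setminus Z\to N_2\setminus F(Z)$ is a $C^{1,\mu}$ diffeomorphism with $F^*g_2=g_1$. The function $1/\mu(d_Z)$ is locally integrable on $N_1$, and
    \be\label{eq:trace}
        \int_0^1\frac{ds}{\mu(d_Z(\gamma(s)))}<\infty
    \ee
    for every smooth timelike curve $\gamma:[0,1]\to N_1$. In particular, if the metrics are of class $C^{0,\alpha}$, then the closed set $Z$ has Hausdorff measure $\mathcal H^{n+1-\alpha}(Z)=0$.
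\end{thm}

Theorem~\ref{thm:main}(1) follows at once from \eqref{eq:trace}. We record this in Section~\ref{sec:isometry}, where we also show that both theorems hold for homeomorphisms preserving causal order and volume. For smooth spacetimes, the fact that such maps are isometries is a starting point of causal set theory; see Braun \cite{Braun-order}. We make no claim about maps that preserve the causal order alone.

In Sections~\ref{sec:wind} and~\ref{sec:plain} we prove Theorem~\ref{thm:main}(2) together with the following result. It shows that Theorem~\ref{thm:singular} is optimal, and that the failure of the isometry theorem cannot be blamed on the causal bubbles of Chru\'sciel and Grant \cite{CG}.

\begin{thm}\label{thm:sharp}
    For every $n\geq1$, each of the following occurs for some homeomorphism that preserves time separation between globally hyperbolic spacetimes of dimension $n+1$.
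    \begin{enumerate}
        \item Given an admissible $\mu$ and a nonempty closed set $E\subset\R$ for which $1/\mu(\dist(\cdot,E))$ is locally integrable, the spacetimes are of class $C^{0,\mu}$ and $\gamma^{-1}(Z)=E$ for a smooth timelike curve $\gamma:\R\to N_1$.
        \item Given $\alpha\in(0,1)$, the spacetimes are of class $C^{0,\alpha}$ and $Z$ has Hausdorff dimension $n+1-\alpha$.
        \item Given $\alpha\in(0,1)$, the spacetimes are of class $C^{0,\alpha}$, they have no causal bubbles, and $Z\neq\emptyset$.
    \end{enumerate}
\end{thm}

Apart from \cite{Braun-reg}, the closest earlier work is that of Sbierski \cite{Sbierski} on extensions of a globally hyperbolic spacetime through its boundary. Using the boundedness of parallel transport, he proved that two Lipschitz extensions which terminate a common causal curve agree locally up to the boundary. He also gave a $(1+1)$-dimensional cosmological spacetime with two H\"older extensions whose identification is continuous but not $C^1$ at the boundary. Our examples rest on the same kind of ambiguity, arranged to occur in the interior and to preserve time separation across the singular set. Lemma~\ref{lem:identity} is our substitute for parallel transport.

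\section{Preliminaries}\label{sec:Prelim}

\subsection{Notation and conventions}

A \emph{spacetime} will be a smooth connected manifold $N^{n+1}$, $n\geq1$, with a continuous time oriented metric $g$ of signature $(-,+,\ldots,+)$. A future causal curve is an absolutely continuous curve whose velocity is future causal almost everywhere. Such a curve has a locally Lipschitz reparametrization, so $\tau$ and the causal futures and pasts, $J^\pm(p)$, are the usual ones. The spacetime is \emph{strongly causal} if every neighborhood $O$ of a point contains a neighborhood $O'$ of that point such that causal curves with both endpoints in $O'$ stay in $O$. If some subset is met exactly once by every inextendible causal curve, then the spacetime is globally hyperbolic and strongly causal; see S\"amann \cite[Section 5]{Saemann}.

We write $x=(x^0,\vec x)$ for points of $\R^{n+1}$, $e_0,\ldots,e_n$ for the standard basis, and $\eta$ for the Minkowski metric. The symbol $|\cdot|$ denotes the Euclidean norm or the associated operator norm, $B(x,r)$ is the open Euclidean ball, and $B(r)=B(0,r)$. Lines parallel to $e_0$ are called \emph{vertical}.

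An admissible modulus, extended by $\mu(0)=0$, is a subadditive increasing homeomorphism of $[0,\infty)$. It satisfies
\be\label{eq:mu1}
    \theta\mu(r)\le\mu(\theta r)\le\theta^\beta\mu(r)\ \text{ for } 0<\theta\le1,\qquad \mu(\theta r)\le\theta\mu(r)\ \text{ for }\theta\ge1,
\ee
and consequently
\be\label{eq:mu2}
    \sum_{k\geq0}\mu(2^{-k}r)+\int_0^r\frac{\mu(s)}{s}\,ds\le C(\beta)\,\mu(r).
\ee

\subsection{Local estimates for the time separation}

Let $(N,g)$ be a strongly causal spacetime of class $C^{0,\mu}$. We fix a number $\epsilon_0\le1/10$, depending only on $n$, which is small enough for the linear algebra in Section~\ref{sec:charts}. Every point is the origin of \emph{adapted coordinates}, defined on a ball $B(R_0)$, in which $e_0$ is future directed and
\be\label{eq:adapted}
    |g(x)-\eta|\le\epsilon_0,\qquad |g(x)-g(y)|\le K\mu(|x-y|).
\ee
A given smooth timelike curve through the point may be taken to be the linearly parametrized $x^0$-axis. Unless we say otherwise, $C$ denotes a constant that depends only on $n$, $\beta$ and $K$ and may change from line to line.

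By \eqref{eq:adapted}, every future causal vector $v$ satisfies $|v|\le2v^0$, and every nonzero vector in the cone
\be
    \cC=\{v\,:\,v^0\geq2|\vec v|\}
\ee
is future timelike. We choose $R\le R_0/20$ so that causal curves with endpoints in $B(R)$ stay in $B(R_0)$.

\begin{lem}\label{lem:tau}
    Let $o,p,q\in B(R)$.
    \begin{enumerate}
        \item If $q-p\in\cC\setminus\{0\}$, then $\tau(p,q)>0$.
        \item If $q\in J^+(p)$, then $|q-p|\le2(q^0-p^0)$.
        \item If $q\in J^+(p)$ and $|p-o|,|q-o|\le r$, then
        \be
            \big|\tau(p,q)^2+g_o(q-p,q-p)\big|\le Cr^2\mu(r).
        \ee
    \end{enumerate}
\end{lem}

\begin{proof}
    For (1) we use the straight segment, and for (2) we integrate $|\dot\gamma|\le2\dot\gamma^0$ along a causal curve. The same integration shows that in (3) every causal curve $\gamma$ from $p$ to $q$ stays within distance $5r$ of $o$, where $|g-g_o|\le\delta:=5K\mu(r)$. Consider the constant forms
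    \be\label{eq:gpm}
        g^\pm=g_o\mp4\delta\,(dx^0)^2.
    \ee
    The form $g^+$ is Lorentzian and $-g(\dot\gamma,\dot\gamma)\le-g^+(\dot\gamma,\dot\gamma)$. With $v=q-p$, the reverse triangle inequality for $g^+$ gives
    \[
        \tau(p,q)^2\le-g^+(v,v)\le-g_o(v,v)+16\delta r^2.
    \]
    Along the straight segment we have $-g(v,v)\geq-g_o(v,v)-4\delta r^2$. If the right hand side is positive, then the segment is future timelike and $\tau(p,q)^2\geq-g_o(v,v)-4\delta r^2$. Otherwise this inequality is trivial.
\end{proof}

\subsection{Regular and singular points}\label{sec:regular}

From here until the end of Section~\ref{sec:charts}, $F$ is as in Theorem~\ref{thm:singular}. We fix $p_0\in N_1$ and adapted coordinates at $p_0$ and at $F(p_0)$, with common constants $K$, $R_0$ and $R$. We choose $R_1\le R$ with $F(B(R_1))\subset B(R)$, and we set $V=B(R_1/2)$. By \eqref{eq:pres} and Lemma~\ref{lem:tau}, the function $F^0$ is strictly increasing along vertical lines in $B(R_1)$.

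For $p\in V$ and $r<R_1/6$, let
\be
    \lambda(p,r)=\frac1r\max_{|x-p|\le r}|F(x)-F(p)|.
\ee
This quantity is controlled by the image of a single observer through $p$.

\begin{lem}\label{lem:observer}
    We have $r\lambda(p,r)\le4\big(F^0(p+3re_0)-F^0(p-3re_0)\big)$.
\end{lem}

\begin{proof}
    Let $p_\pm=p\pm3re_0$ and $|x-p|\le r$. Both $x-p_-$ and $p_+-x$ lie in $\cC\setminus\{0\}$, so $F(x)\in J^+(F(p_-))\cap J^-(F(p_+))$. By Lemma~\ref{lem:tau}(2),
    \[
        |F(x)-F(p_-)|\le2\big(F^0(p_+)-F^0(p_-)\big).
    \]
    This applies to $x=p$ as well, and we conclude by the triangle inequality.
\end{proof}

Next we show that a bound on $\lambda$ at one small scale forces $F$ to be almost linear on a \emph{larger} ball. We locate points by their time separations from finitely many reference points.

\begin{lem}\label{lem:linear}
    For every $\Lambda\geq1$ there are $r_\Lambda,C_\Lambda>0$ with the following property. If $p\in V$, $r\le r_\Lambda$ and $\lambda(p,r)\le\Lambda$, then there is a linear map $L$ such that
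    \begin{align}
        |F(x)-F(p)-L(x-p)|&\le C_\Lambda\, r\mu(r)\quad\text{for }|x-p|\le2r,\label{eq:lin1}\\
        |L^*g_2(F(p))-g_1(p)|&\le C_\Lambda\,\mu(r).\label{eq:lin2}
    \end{align}
\end{lem}

\begin{proof}
    We take $r_\Lambda\le R_1/100$ and put $f(\xi)=r^{-1}(F(p+r\xi)-F(p))$ for $|\xi|\le33$. Let $\langle\cdot,\cdot\rangle_1$ and $\langle\cdot,\cdot\rangle_2$ denote the constant forms $g_1(p)$ and $g_2(F(p))$. We call $\xi$ and $\zeta$ \emph{related} if $\xi-\zeta\in\cC\cup(-\cC)$. If they are related and $|f(\xi)|,|f(\zeta)|\le M$, then \eqref{eq:pres} and Lemma~\ref{lem:tau}, applied in both spacetimes, give
    \be\label{eq:quadratic}
        \langle f(\xi)-f(\zeta),f(\xi)-f(\zeta)\rangle_2=\langle\xi-\zeta,\xi-\zeta\rangle_1+O_M(\mu(r)),
    \ee
    where the implied constant is also allowed to depend on $M$.

    By perturbing $n+2$ distinct points of the $x^0$-axis, we fix once and for all a system of $n+2$ affinely independent and pairwise related points in $B(1/3)$. Its translate by $10e_0$ is a second such system. Let $z_0,\ldots,z_{n+1}$ be either one, and suppose that $|f(z_j)|\le M$ for all $j$. Let $\ell$ be the affine map with $\ell(z_j)=f(z_j)$, and let $L$ be its linear part. If $\xi$ is related to every $z_j$ and $|f(\xi)|\le M$, then polarization of \eqref{eq:quadratic} yields
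    \be\label{eq:polar}
        \langle f(\xi)-f(z_0),L(z_j-z_0)\rangle_2=\langle\xi-z_0,z_j-z_0\rangle_1+O_M(\mu(r)).
    \ee
    Letting $\xi$ run through the $z_k$, we find
    \be\label{eq:Lisom}
        L^*\langle\cdot,\cdot\rangle_2=\langle\cdot,\cdot\rangle_1+O_M(\mu(r)).
    \ee
    When $r$ is small in terms of $M$, it follows that $L$ is invertible with $|L^{-1}|\le C|L|\le CM$. By \eqref{eq:polar} and \eqref{eq:Lisom} we have $\langle f(\xi)-\ell(\xi),L(z_j-z_0)\rangle_2=O_M(\mu(r))$ for all $j$, and hence
    \be\label{eq:located}
        f(\xi)=\ell(\xi)+O_M(\mu(r)).
    \ee

    We apply this to the first system. Here $|f(z_j)|\le\Lambda$, so $|\ell(se_0)|\le C_0\Lambda$ for $|s|\le33$, where $C_0\geq1$ depends only on $n$. Let $M=C_0\Lambda+2$. The points $se_0$ with $1\le|s|\le33$ are related to every $z_j$. For these points and for small $r$, \eqref{eq:located} improves the bound $|f(se_0)|\le M$ to $|f(se_0)|\le M-1$. Since $f$ is continuous and $|f(\pm e_0)|\le\Lambda$, we conclude that $|f(\pm33e_0)|\le M$. Lemma~\ref{lem:observer} now gives $|f(\xi)|\le8M$ for $|\xi|\le11$.

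    We may therefore use the second system, with $8M$ in place of $M$. Every $\xi$ with $|\xi|\le2$ is related to all of its points. As $f(0)=0$, the estimates \eqref{eq:lin1} and \eqref{eq:lin2} follow from \eqref{eq:located} and \eqref{eq:Lisom}.
\end{proof}

Since \eqref{eq:lin1} holds on the doubled ball, the lemma can be iterated towards larger scales as well as smaller ones.

\begin{prop}\label{prop:eps}
    For every $\Lambda\geq1$ there is $s_\Lambda>0$ such that, if $p\in V$ and $\liminf_{r\to0}\lambda(p,r)<\Lambda$, then $F$ is of class $C^{1,\mu}$ and satisfies $F^*g_2=g_1$ on $V\cap B(p,s_\Lambda)$.
\end{prop}

\begin{proof}
    By \eqref{eq:mu2} we can choose $\hat r_\Lambda\le r_{\Lambda+1}$ with $3C_{\Lambda+1}\sum_{k\geq0}\mu(2^{-k}\hat r_\Lambda)\le1$. Suppose that $\lambda(p,r)\le\Lambda$ for some $r\le\hat r_\Lambda$. For those $k\in\mathbb Z$ with $t_k:=2^kr\le\hat r_\Lambda$, put $\delta_k=C_{\Lambda+1}\mu(t_k)$, so that $3\sum\delta_k\le1$.

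    If $\lambda(p,t_k)\le\Lambda+1$, then Lemma~\ref{lem:linear} provides a linear map $L_k$ for the radius $t_k$, and $\big|\lambda(p,s)-|L_k|\big|\le\delta_kt_k/s$ for $s\le2t_k$. Thus
    \[
        |\lambda(p,s)-\lambda(p,t_k)|\le3\delta_k\quad\text{for } t_k/2\le s\le 2t_k.
    \]
    Induction from $k=0$ in both directions shows that all the $L_k$ exist and that
    \be\label{eq:allscales}
        \lambda(p,s)\le\Lambda+1\quad\text{for all }s\le\hat r_\Lambda.
    \ee
    Comparing \eqref{eq:lin1} at consecutive scales we get $|L_k-L_{k-1}|\le2\delta_k$. By \eqref{eq:mu2}, the $L_k$ converge as $k\to-\infty$ to a limit that lies within $C\delta_k$ of $L_k$. Hence $F$ is differentiable at $p$, its differential is an isometry by \eqref{eq:lin2}, and
    \be\label{eq:Taylor}
        |F(x)-F(p)-DF_p(x-p)|\le CC_{\Lambda+1}|x-p|\,\mu(|x-p|)\quad\text{for }|x-p|\le\hat r_\Lambda.
    \ee

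    Now let $\Lambda'=4\Lambda+4$ and $s_\Lambda=\frac14\min\{\hat r_\Lambda,\hat r_{\Lambda'}\}$. For $q\in V\cap B(p,s_\Lambda)$, \eqref{eq:allscales} gives $\lambda(q,s_\Lambda)\le4\lambda(p,2s_\Lambda)\le\Lambda'$. The argument above therefore applies at $q$ with $\Lambda'$ in place of $\Lambda$. If $q$ and $q'$ are two such points, then subtracting their expansions \eqref{eq:Taylor} on $B(q,|q-q'|)$ gives $|DF_q-DF_{q'}|\le CC_{\Lambda'+1}\mu(|q-q'|)$.
\end{proof}

\begin{cor}\label{cor:regular}
    The singular set $Z$ is closed and has the following properties.
    \begin{enumerate}
        \item On $V\setminus Z$ the map $F$ is of class $C^{1,\mu}$ and $F^*g_2=g_1$.
        \item If $p_k\in V\setminus Z$ converge to a point of $V\cap Z$, then $|DF_{p_k}|\to\infty$.
        \item $V\cap Z$ meets every vertical line in a set of length zero.
    \end{enumerate}
\end{cor}

\begin{proof}
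    The set $Z$ is closed by definition, and (1) and (2) follow directly from Proposition~\ref{prop:eps}. On a vertical line, the monotone function $F^0$ has a finite derivative almost everywhere. At such a point $\lambda(p,r)$ stays bounded as $r\to0$ by Lemma~\ref{lem:observer}, so $p\notin Z$. This proves (3).
\end{proof}

\section{Uniform Mixed Charts}\label{sec:charts}

\subsection{Construction of Uniform Mixed Charts}

The estimates of Section~\ref{sec:regular} deteriorate as $|DF|$ grows. We will now remove this dependence. For this we need the rigidity theorem of Friesecke, James and M\"uller, which for the almost isometric maps considered here goes back to John \cite{John}.

\begin{thm}{\textnormal{\cite[Theorem 3.1]{FJM}}}\label{thm:FJM}
    Let $B\subset\R^{n+1}$ be a ball, $n\geq1$. For every $\Psi\in W^{1,2}(B,\R^{n+1})$ there is $Q\in SO(n+1)$ such that
    \[
        \|D\Psi-Q\|_{L^2(B)}\le C(n)\,\|\dist(D\Psi,SO(n+1))\|_{L^2(B)}.
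    \]
\end{thm}

Let $S$ be the orthogonal involution of $\R^{n+1}\times\R^{n+1}$ that exchanges the two time coordinates,
\be
    S\big((v^0,\vec v),(u^0,\vec u)\big)=\big((u^0,\vec v),(v^0,\vec u)\big).
\ee
We equip $B(R_0)\times B(R_0)$ with the product metric $G=g_1\oplus(-g_2)$, which is within $\epsilon_0$ of $G_0=\eta\oplus(-\eta)$. The observation \eqref{eq:swap-intro} takes the form
\be\label{eq:swap}
    G_0(S(v,u),S(v,u))=|v|^2-|u|^2.
\ee

\begin{thm}\label{thm:charts}
    The {\bf mixed chart} $\Theta(p)=(F^0(p),\vec p\,)$ is a homeomorphism from $V$ onto an open set $W\subset\R^{n+1}$, and a $C^1$ diffeomorphism from $V\setminus Z$ onto an open set $W'\subset W$. Define $X$ and $\Phi$ on $W$ by
    \be\label{eq:X}
        X(w)=\big(\Theta^{-1}(w),F(\Theta^{-1}(w))\big)=S(w,\Phi(w)).
    \ee
    Then the following holds.
    \begin{enumerate}
        \item There are a ball $U\subset V$ centered at $p_0$ and a radius $\rho_*\in(0,R]$ such that $\overline{B}(\Theta(q),\rho_*)\subset W$ for all $q\in U$.
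        \item On $W'$ we have $\frac12|v|\le|D\Phi\,v|\le2|v|$ for all $v\in\R^{n+1}$. The function
        \be\label{eq:A}
            A:=\partial_0\Phi^0=\frac{1}{\partial_0F^0}\circ\Theta^{-1}
        \ee
        takes values in $(0,2]$, and $|D\Theta|+|DF|\le C/(A\circ\Theta)$ on $V\setminus Z$.
        \item If $B(w,\rho)\subset W'$ and $|w'-w|\le\rho/4$, then $|D\Phi(w')-D\Phi(w)|\le C\mu(\rho)$.
    \end{enumerate}
\end{thm}

\begin{proof}
    The map $\Theta$ is continuous, and it is injective because $F^0$ is strictly increasing on vertical lines. By invariance of domain it is a homeomorphism onto an open set. This gives (1). Formula \eqref{eq:X} says that
    \be\label{eq:X12}
        \Theta^{-1}(w)=(\Phi^0(w),\vec w),\qquad F(\Theta^{-1}(w))=(w^0,\vec\Phi(w)).
    \ee
    On $V\setminus Z$ the vector $DF\,e_0$ is timelike, so $\det D\Theta=\partial_0F^0>0$. Hence $\Theta$ is a $C^1$ diffeomorphism there and \eqref{eq:A} holds.

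    The identity $F^*g_2=g_1$ means that $X^*G=0$ on $W'$. Together with \eqref{eq:swap} it implies
    \[
        \big||v|^2-|D\Phi\,v|^2\big|\le\epsilon_0\big(|v|^2+|D\Phi\,v|^2\big),
    \]
    which gives the bounds on $D\Phi$ and $A$. The two maps in \eqref{eq:X12} thus have bounded differentials, and the first has Jacobian determinant $A$. Cramer's rule completes the proof of (2).

    To prove (3), let $B=B(w,\rho)\subset W'$. In what follows the constants in $O(\epsilon_0)$ depend only on $n$. By the Gram--Schmidt process there is a linear map $T=I+O(\epsilon_0)$ with $G(X(w))=T^*G_0$. Define maps $P$ and $P'$ on $B$ by
    \[
        (P,P')=STX=STS\,(\mathrm{id},\Phi).
    \]
    Then $DP=I+O(\epsilon_0)$ and $DP'=D\Phi+O(\epsilon_0)$. We take $\epsilon_0$ so small that $|DP-I|\le1/4$ and $DP'$ is invertible. Then $P$ is a diffeomorphism onto its image, and
    \[
        P(B(w,\rho/2))\subset B(P(w),3\rho/4)\subset P(B).
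    \]
    Since $|X-X(w)|\le C\rho$ and $X^*G=0$ on $B$, we obtain from \eqref{eq:swap} that
    \[
        \big||DP\,v|^2-|DP'v|^2\big|=\big|G_{X(w)}(DX\,v,DX\,v)\big|\le C\mu(\rho)|v|^2.
    \]
    So on $B(P(w),3\rho/4)$ the differential of $\Psi=P'\circ P^{-1}$ lies within $C\mu(\rho)$ of the orthogonal group, and its determinant does not change sign. We apply Theorem~\ref{thm:FJM}, after a reflection if necessary. This yields an orthogonal matrix $Q$ such that the mean of $|DP'-Q\,DP|$ over $B(w,\rho/2)$ is at most $C\mu(\rho)$.

    Now $DP'-Q\,DP=Q_1+Q_2\,D\Phi$ with constant matrices $Q_1$ and $Q_2=I+O(\epsilon_0)$. Therefore the matrix $D(w,\rho)=-Q_2^{-1}Q_1$ satisfies
    \be\label{eq:Campanato}
        \frac{1}{|B(w,\rho/2)|}\int_{B(w,\rho/2)}|D\Phi-D(w,\rho)|\le C\mu(\rho).
    \ee
    We finish with Campanato's argument \cite{Campanato}. If $|w'-w|\le\rho/4$, then comparing means over $B(w',\rho/4)$ gives $|D(w',\rho/2)-D(w,\rho)|\le C\mu(\rho)$. In the same way, $|D(w',2^{-k-1}\rho)-D(w',2^{-k}\rho)|\le C\mu(2^{-k}\rho)$ for $k\geq1$. These matrices converge to $D\Phi(w')$ by continuity, so $|D\Phi(w')-D(w,\rho)|\le C\mu(\rho)$ by \eqref{eq:mu2}. This includes the case $w'=w$, and (3) follows.
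\end{proof}

\subsection{Uniform Estimates for the Lorentz Factor}

This section is devoted to the following estimate.

\begin{prop}\label{prop:main}
    Let $\mathcal A:U\to[0,2]$ be equal to $1/\partial_0F^0$ on $U\setminus Z$ and to zero on $U\cap Z$. There is a constant $C_*$ such that
    \be
        |\mathcal A(p)-\mathcal A(q)|\le C_*\,\mu(|p-q|)\quad\text{for all }p,q\in U.
    \ee
\end{prop}

Theorem~\ref{thm:charts}(3) bounds the oscillation of $A$ at scale $\rho$ by $C\mu(\rho)$. This is not enough, because $\Theta^{-1}$ shrinks vertical distances by the factor $A$, and so we need the bound $C\mu(A\rho)$. The next two lemmas provide it. The reason for the gain is that the connection of the product metric $G$ does not mix the two factors.

Fix a smooth radial function $\varphi\geq0$ with compact support in $B(1)$ and integral one. A subscript $r$ will denote convolution with $r^{-n-1}\varphi(\cdot/r)$.

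\begin{lem}\label{lem:identity}
    After decreasing $\rho_*$, the following holds for all $r\le\rho_*$. On the open set $\Omega=\{w:\overline B(w,4r)\subset W'\}$ we have $|A_r-A|\le C\mu(r)$ and
    \be\label{eq:identity}
        \partial_kA_r=\sum_{j=0}^n\partial_jH_{jk}+f_k,\qquad k=0,\ldots,n,
    \ee
    where $H_{jk}$ and $f_k$ are smooth functions with
    \be
        |H_{jk}|\le C\mu(r),\qquad|f_k|\le C\,\frac{\mu(r)}{r}\,\big(A_r+\mu(r)\big).
    \ee
\end{lem}

\begin{proof}
    Put $\kappa=\mu(r)/r$. By Theorem~\ref{thm:charts}, on $\Omega$ we have
    \be\label{eq:moll}
        |\Phi_r-\Phi|\le2r,\quad|D\Phi_r|\le 2,\quad|D\Phi_r-D\Phi|\le C\mu(r),\quad|D^2\Phi_r|\le C\kappa.
    \ee
    This contains the first assertion. The map $X_r=S(\mathrm{id},\Phi_r)$ takes values in the convex set $B(R)\times B(R)$. On that set, the smooth product metric $\widetilde G=(g_1)_r\oplus(-(g_2)_r)$ satisfies
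    \[
        |\widetilde G-G_0|\le\epsilon_0,\qquad|\widetilde G-G|\le C\mu(r),\qquad|\partial\widetilde G|\le C\kappa.
    \]
    Let $Y_j=\partial_jX_r$ and $h_{jl}=\widetilde G(Y_j,Y_l)$. Since $X^*G=0$, we have $|h_{jl}|\le C\mu(r)$.

    Fix $k$, and consider the covariant derivative along $X_r$,
    \[
        \Xi=\nabla_kY_0=\partial_k\partial_0X_r+\Gamma(Y_k,Y_0),
    \]
    where $\Gamma=O(\kappa)$ denotes the Christoffel symbols of $\widetilde G$. The connection is metric and $\nabla_jY_l=\nabla_lY_j$, so
    \be\label{eq:Koszul}
        \widetilde G(\Xi,Y_l)=\tfrac12\big(\partial_kh_{0l}+\partial_0h_{kl}-\partial_lh_{k0}\big).
    \ee
    By \eqref{eq:X12}, the component of $Y_0$ in the first factor is $A_re_0$. Because $\widetilde G$ is a product, the component of $\Gamma(Y_k,Y_0)$ in the first factor is then $O(\kappa A_r)$. Write $\Xi=S(v,u)$, so that the component of $\Xi$ in the first factor is $(u^0,\vec v)$. Since $\partial_k\partial_0X_r=S(0,\partial_k\partial_0\Phi_r)$, we obtain
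    \be\label{eq:components}
        v^0=O(\kappa),\qquad\vec v=O(\kappa A_r),\qquad u^0=\partial_kA_r+O(\kappa A_r).
    \ee

    Next, let $N_j=S(0,e_j)$ and $d=u-D\Phi_r\,v$. Then
    \be\label{eq:decomp}
        \Xi=\sum_jv^jY_j+\sum_jd^jN_j.
    \ee
    In the component $d^0$, the only large term of \eqref{eq:components}, namely $v^0$, is multiplied by $\partial_0\Phi_r^0=A_r$. Hence
    \be\label{eq:d0}
        d^0=u^0-A_rv^0-\sum_{i=1}^nv^i\,\partial_i\Phi^0_r=\partial_kA_r+O(\kappa A_r).
    \ee
    By \eqref{eq:swap} and \eqref{eq:moll}, $\widetilde G(N_j,Y_l)=-\partial_l\Phi^j+O(\epsilon_0)+O(\mu(r))$, where the first implied constant depends only on $n$. For small $\epsilon_0$ and $\rho_*$, this matrix has a bounded inverse by Theorem~\ref{thm:charts}(2). Its derivatives are $O(\kappa)$. So there are smooth functions $\nu^l$ with
    \[
        \sum_l\widetilde G(N_j,Y_l)\,\nu^l=\delta_j^0,\qquad|\nu^l|\le C,\qquad|\partial\nu^l|\le C\kappa.
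    \]
    Pairing \eqref{eq:decomp} with $\sum_l\nu^lY_l$ and using \eqref{eq:Koszul}, we find
    \[
        d^0=\tfrac12\sum_l\nu^l\big(\partial_kh_{0l}+\partial_0h_{kl}-\partial_lh_{k0}\big)-\sum_{j,l}v^j\nu^lh_{jl}.
    \]
    The last sum is $O(\kappa\mu(r))$. Moving $\nu^l$ inside the derivatives in the first sum produces an error of the same size. In view of \eqref{eq:d0}, this proves \eqref{eq:identity}.
\end{proof}

We will use this identity on balls whose radius is larger than the smoothing scale $r$ by a factor of about $1/A$. This choice balances its two terms.

\begin{lem}\label{lem:osc}
    There is a constant $C_1$, depending only on $n$, $\beta$ and $K$, with the following property. Suppose that $B(w_0,\rho)\subset W'$ with $\rho\le\rho_*$, that $A\le M\le4$ on this ball, and that $\mu(M\rho)\le M$. Then
    \be
        |A(w)-A(w_0)|\le C_1\,\mu(M|w-w_0|)\quad\text{for all }w\in B(w_0,\rho).
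    \ee
\end{lem}

\begin{proof}
    The hypotheses pass to smaller concentric balls, so it suffices to prove the bound $C_1\mu(M\rho)$. For $0<5s\le\rho-|w-w_0|$, let
    \[
        \bar A(w,s)=\int A(w+s\zeta)\,\varphi(\zeta)\,d\zeta.
    \]
    Each first partial derivative of $\bar A$ has the form
    \be\label{eq:tested}
        -\frac1s\int A(w+s\zeta)\operatorname{div}\psi(\zeta)\,d\zeta,
    \ee
    where $\psi=\varphi e_k$ for $\partial/\partial w^k$ and $\psi=\varphi\,\zeta$ for $\partial/\partial s$.

    We apply Lemma~\ref{lem:identity} with $r=Ms/4\le s$, noting that $B(w,s)\subset\Omega$. On $B(w,s)$ we have $A_r\le M$ and $\mu(r)\le M$, so $|f_k|\le C\mu(r)/s$. Replacing $A$ by $A_r$ changes \eqref{eq:tested} by at most $C\mu(r)/s$. By \eqref{eq:identity} and two integrations by parts, the resulting expression equals
    \[
        -\frac1s\sum_{j,k}\int H_{jk}(w+s\zeta)\,\partial_j\psi^k(\zeta)\,d\zeta+\sum_k\int f_k(w+s\zeta)\,\psi^k(\zeta)\,d\zeta,
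    \]
    which is again bounded by $C\mu(r)/s$. We have shown that
    \be
        |D\bar A(w,s)|\le C\,\frac{\mu(Ms)}{s}.
    \ee

    Given $w\in B(w_0,\rho)$, the segment $\theta\mapsto(w+\theta(w_0-w),\theta\rho/5)$, $0<\theta\le1$, lies in the domain of $\bar A$ and has speed at most $2\rho$. Along it $\bar A$ tends to $A(w)$ as $\theta\to0$. Therefore, by \eqref{eq:mu2},
    \[
        |A(w)-\bar A(w_0,\rho/5)|\le C\int_0^1\frac{\mu(M\rho\theta)}{\theta}\,d\theta\le C\mu(M\rho).
    \]
    The same bound holds for $w=w_0$, and the lemma follows.
\end{proof}

It remains to run a continuity argument and to return from the mixed chart to $N_1$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
    We may assume that $m:=\mathcal A(q)\geq\mathcal A(p)$ and $m>0$. Let $w_0=\Theta(q)$, and define $\rho_0$ by
    \be\label{eq:rho0}
        \mu(2m\rho_0)=cm,\qquad\text{where } c=\min\Big\{1,\ \frac1{4C_1},\ \frac{\mu(4\rho_*)}2\Big\}.
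    \ee
    Since $m\le2$, \eqref{eq:mu1} gives $\mu(2m\rho_*)\geq\frac m2\mu(4\rho_*)\geq cm$. Thus $\rho_0\le\rho_*$ and $\overline B(w_0,\rho_0)\subset W$.

    Let $\rho$ be the largest number in $(0,\rho_0]$ such that $B(w_0,\rho)\subset W'$ and $A\le2m$ on $B(w_0,\rho)$. Lemma~\ref{lem:osc} with $M=2m$ shows that $|A-m|\le m/4$ on this ball. By Theorem~\ref{thm:charts}(2), $DF$ is bounded on its preimage, so Corollary~\ref{cor:regular}(2) implies that $\overline B(w_0,\rho)\subset W'$. As $W'$ is open and $A$ is continuous there, $\rho$ could be increased if it were smaller than $\rho_0$. Hence $\rho=\rho_0$, and $|D\Theta|\le C_2/m$ on $\Theta^{-1}(B(w_0,\rho_0))$ for some $C_2\geq1$ independent of $q$.

    Suppose first that $C_2|p-q|<m\rho_0$. Then the image under $\Theta$ of the segment from $q$ to $p$ cannot leave $B(w_0,\rho_0)$, and $|\Theta(p)-w_0|\le C_2|p-q|/m$. Lemma~\ref{lem:osc} gives
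    \[
        |\mathcal A(p)-\mathcal A(q)|\le C_1\,\mu(2C_2|p-q|).
    \]
    If instead $C_2|p-q|\geq m\rho_0$, then \eqref{eq:rho0} gives
    \[
        |\mathcal A(p)-\mathcal A(q)|\le m=c^{-1}\mu(2m\rho_0)\le c^{-1}\mu(2C_2|p-q|).
    \]
    In both cases the claim follows from \eqref{eq:mu1}.
\end{proof}

\section{Applications of Uniform Mixed Charts}\label{sec:app}

\subsection{The Singular Set is Small}\label{sec:small}

Proposition~\ref{prop:main} makes the Lorentz factor large near $Z$. On the other hand, its integral along an observer is bounded by the coordinate time that elapses in $N_2$. Theorem~\ref{thm:singular} comes from comparing these two facts.

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
    By Corollary~\ref{cor:regular}(1) and the inverse function theorem, $F$ is an isometric $C^{1,\mu}$ diffeomorphism from $N_1\setminus Z$ onto its image.

    The integrability statements are local, and they are trivial away from $Z$. So let $p_0\in Z$, and let $U$ be as in Theorem~\ref{thm:charts}. On a smaller concentric ball $U'$, the function $d_Z$ is comparable to the Euclidean distance from $U\cap Z$. Since $\mathcal A$ vanishes on $U\cap Z$, Proposition~\ref{prop:main} gives a constant $C'$ with
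    \be
        \frac1{\mu(d_Z)}\le C'\,\partial_0F^0\quad\text{on }U'\setminus Z.
    \ee
    Let $I\subset U'$ be a vertical segment. The set $I\cap Z$ has length zero by Corollary~\ref{cor:regular}(3), and $F^0$ is increasing on $I$ with values in $(-R,R)$. Therefore
    \be\label{eq:vertical}
        \int_I\frac{dx^0}{\mu(d_Z)}\le C'\int_{I\setminus Z}\partial_0F^0\,dx^0\le2C'R.
    \ee
    Fubini's theorem shows that $1/\mu(d_Z)$ is integrable on $U'$. A smooth timelike curve is locally a vertical line in suitable adapted coordinates, so \eqref{eq:trace} also follows from \eqref{eq:vertical}.

    Finally, let $\mu(r)=r^\alpha$. As $d_Z^{-\alpha}$ is integrable, the set $U'\cap\{d_Z<r\}$ has volume $o(r^\alpha)$ as $r\to0$. A maximal $r$-separated subset of a compact part of $U'\cap Z$ thus has $o(r^{\alpha-n-1})$ points. The balls of radius $r$ about these points cover that part, and we conclude that $\mathcal H^{n+1-\alpha}(Z)=0$.
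\end{proof}

\subsection{An Isometry Theorem for Osgood Metrics}\label{sec:isometry}

We can now prove the first half of our main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
    Suppose that $p\in Z$, and let $\gamma$ be a smooth timelike curve with $\gamma(0)=p$. Then $d_Z(\gamma(s))$ is bounded by a multiple of $s$. By \eqref{eq:trace} and \eqref{eq:mu1} we get $\int_0^1ds/\mu(s)<\infty$, contrary to \eqref{eq:Osgood}. So $Z$ is empty, and Theorem~\ref{thm:singular} gives the result.
\end{proof}

The next proposition allows us to replace time separation by order and volume. The idea of recovering proper time from the volumes of small causal diamonds goes back to Myrheim \cite{Myrheim}. See McCann and S\"amann \cite{McS} for related volume estimates for continuous metrics.

\begin{prop}\label{prop:volume}
    Let $F$ be a homeomorphism between strongly causal spacetimes of class $C^{0,\mu}$. If $F(J^+(p))=J^+(F(p))$ for all $p$ and $F_*\vol_{g_1}=\vol_{g_2}$, then $F$ preserves time separation.
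\end{prop}

\begin{proof}
    For $q\in J^+(p)$, define $\sigma(p,q)$ by $\vol_g(J^+(p)\cap J^-(q))=c_n\sigma(p,q)^{n+1}$, with $c_n$ chosen so that $\sigma=\tau$ in Minkowski space. In adapted coordinates, let $r=|q-p|$ be small and let $g^\pm$ be the forms \eqref{eq:gpm} with $o=p$. The diamond $J^+(p)\cap J^-(q)$ lies between the corresponding diamonds of $g^-$ and $g^+$, and the three volume densities agree up to a factor $1+O(\mu(r))$. Thus $\sigma(p,q)^2=-g_p(q-p,q-p)+O(r^2\mu(r))$, and Lemma~\ref{lem:tau}(3) gives
    \be\label{eq:sigma}
        |\sigma(p,q)-\tau(p,q)|\le Cr\mu(r)^{1/2}.
    \ee

    Let $\gamma$ be a causal curve from $p$ to $q$ in $N_1$. We cut it into finitely many arcs so that each arc and its image lie in balls as in Lemma~\ref{lem:tau}. Consider refinements $(p_k)$ of this partition with mesh tending to zero. By Lemma~\ref{lem:tau}(2), the sums $\sum|p_{k+1}-p_k|$ and $\sum|F(p_{k+1})-F(p_k)|$ stay bounded. Since $F$ preserves $\sigma$, it follows from \eqref{eq:sigma} that the length of $\gamma$ is at most
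    \[
        \sum_k\tau_1(p_k,p_{k+1})=\sum_k\tau_2(F(p_k),F(p_{k+1}))+o(1)\le\tau_2(F(p),F(q))+o(1).
    \]
    Hence $\tau_1(p,q)\le\tau_2(F(p),F(q))$. The same argument applies to $F^{-1}$.
\end{proof}

All the maps constructed below preserve both causal order and volume. Theorems~\ref{thm:main}--\ref{thm:sharp} therefore remain true when \eqref{eq:pres} is replaced by the hypotheses of Proposition~\ref{prop:volume}.

\subsection{Osgood's Condition is Necessary}\label{sec:wind}

We use coordinates $(t,x,z)\in\R\times\R\times\R^{n-1}$. Given a continuous function $b:\R\to[-1,1]$, consider the metric of Painlev\'e--Gullstrand type
\be\label{eq:gb}
    g_b=-dt^2+(dx+b(x)\,dt)^2+|dz|^2,
\ee
time oriented so that $t$ increases to the future. Future causal vectors satisfy $|v|\le3\,dt(v)$. Each slice of constant $t$ is thus met exactly once by every inextendible causal curve, and $(\R^{n+1},g_b)$ is globally hyperbolic. Metrics with light cones that tilt at a H\"older rate were used in \cite{CG,GKSS} to exhibit causal pathologies. What matters for us is that the time separation may fail to detect the sign of $b$.

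\begin{lem}\label{lem:wind}
    Let $b_1,b_2:\R\to[-1,1]$ be continuous with $b_1^2=b_2^2$, and suppose that $a=1-b_1^2$ has a locally integrable reciprocal. Then
    \be
        F(t,x,z)=(t+\phi(x),x,z),\qquad\phi(x)=\int_0^x\frac{b_2-b_1}{a},
    \ee
    is a homeomorphism from $(\R^{n+1},g_{b_1})$ to $(\R^{n+1},g_{b_2})$ that preserves causal order, volume and time separation.
\end{lem}

\begin{proof}
    The map $F$ is a continuous shear and $\det g_b=-1$, so $F$ is a volume preserving homeomorphism. The closed set $E=\{a=0\}$ has measure zero. Where $x\notin E$ we can write
    \[
        g_{b_i}=-a\Big(dt-\frac{b_i}a\,dx\Big)^2+\frac{dx^2}a+|dz|^2,
    \]
    which shows that $F$ is a $C^1$ isometry there.

    Let $\gamma=(t,x,z)$ be a future causal curve for $g_{b_1}$, defined on a compact interval. From $|\dot x+b_1\dot t|\le\dot t$ we get $b_1\dot x\le(|b_1|-b_1^2)\,\dot t\le a\dot t/2$. At each point $b_2-b_1$ equals $0$ or $-2b_1$, and so
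    \be\label{eq:wind}
        (b_2-b_1)\,\dot x\geq-a\,\dot t.
    \ee
    For $\delta>0$ let $\phi_\delta(x)=\int_0^x(b_2-b_1)/(a+\delta)$. These functions are $C^1$ and converge pointwise to $\phi$. Since $E$ has measure zero, $\dot x=0$ almost everywhere on $x^{-1}(E)$, so $(\phi_\delta\circ x)'$ vanishes there. Elsewhere, as $\delta\downarrow0$, the positive and negative parts of $(\phi_\delta\circ x)'$ increase to those of $\phi'(x)\dot x$. The negative parts are bounded by $\dot t$ because of \eqref{eq:wind}. By monotone convergence, $\phi\circ x$ is absolutely continuous, with derivative $0$ on $x^{-1}(E)$ and $\phi'(x)\dot x\geq-\dot t$ elsewhere.

    Thus $F\circ\gamma$ is absolutely continuous. Outside $x^{-1}(E)$ its velocity is $DF\,\dot\gamma$, which is future causal and has the same Lorentzian length as $\dot\gamma$. Almost everywhere on $x^{-1}(E)$ we have $\dot x=0$ and $b_i^2=1$, which forces $\dot z=0$. There both curves have velocity $\dot t\,\partial_t$, which is future null for both metrics. We conclude that $F$ takes future causal curves to future causal curves of the same length. Exchanging $b_1$ and $b_2$ gives the same for $F^{-1}$.
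\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
    Let
    \[
        b_\pm(x)=\max\Big\{0,\ 1-\frac{\mu(|x\mp1|)}{\mu(1)}\Big\},\qquad b_1=b_+-b_-,\qquad b_2=b_++b_-.
    \]
    These functions are of class $C^{0,\mu}$ because $\mu$ is subadditive, and $b_1^2=b_2^2$ because $b_+b_-=0$. The function $a$ vanishes only at $\pm1$, near which $a\geq\mu(|x\mp1|)/\mu(1)$. Since \eqref{eq:Osgood} fails, Lemma~\ref{lem:wind} applies to $N_i=(\R^{n+1},g_{b_i})$.

    In $N_2$ we have $0\le b_2\le1$, so every constant vector $(1,\xi-\frac12,\zeta)$ with $\xi^2+|\zeta|^2<\frac14$ is timelike everywhere. Any two points of $N_2$ can therefore be reached from a common point by future timelike straight segments, and also from a common point by past timelike ones. A $C^1$ isometry $N_1\to N_2$ either preserves or reverses the time orientation. If one existed, then the points $(0,2,0)$ and $(0,-2,0)$ of $N_1$ could be reached from a common point $o$ by future timelike $C^1$ curves.

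    In $N_1$, however, future timelike vectors have $dx<0$ on $\{x=1\}$ and $dx>0$ on $\{x=-1\}$. The first curve therefore requires $x(o)>1$ and the second requires $x(o)<-1$, a contradiction. The last assertion follows, since a locally Lipschitz homeomorphism satisfying \eqref{eq:pres} would be a $C^1$ isometry by Theorem~\ref{thm:singular}.
\end{proof}

\begin{rmrk}
    For $\mu(r)=r|\log r|^2$, the two metrics just constructed belong to $C^{0,\alpha}$ for every $\alpha<1$ and to $W^{1,p}_{\mathrm{loc}}$ for every $p<\infty$.
\end{rmrk}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1) and (2)]
    Given $E$ as in (1), we apply Lemma~\ref{lem:wind} with
    \[
        b_2=-b_1=\max\{0,\ 1-\mu(\dist(\cdot,E))\}.
    \]
    Then $\phi'=2b_2/a$ is continuous outside $E$ and tends to infinity at $E$. Hence $Z=\R\times E\times\R^{n-1}$. The line $\gamma(s)=(2s,s,0)$ is timelike for $g_{b_1}$ and satisfies $\gamma^{-1}(Z)=E$, which proves (1).

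    For (2) we take $\mu(r)=r^\alpha$ and the set $E$ of Lemma~\ref{lem:Cantor}. Then $Z$ has dimension at least $n+1-\alpha$, and equality holds by Theorem~\ref{thm:singular}.
\end{proof}

\subsection{A Counterexample without Causal Bubbles}\label{sec:plain}

Let $\check I^\pm(p)$ denote the open sets of points reached from $p$ by piecewise smooth future or past timelike curves. We say that a spacetime has \emph{no causal bubbles} if, in each of its open subsets, $J^\pm(p)$ lies in the closure of $\check I^\pm(p)$ for all $p$; see \cite{CG,GKSS}. The examples of Section~\ref{sec:wind} do have bubbles, since causal curves cross their singular sets in both directions and smooth timelike curves do not. We avoid this by making the singular set spacelike of codimension two. As in a Temple chart, the coordinates in the next example include an optical function and an affine parameter along its light rays.

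\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
    Choose an integer $m\geq1$ with $2m/(2m+1)\geq\alpha$, and put $D=x^{2m}+y^{2m}$. The formulas
    \be\label{eq:uv}
        u=\frac{x^{2m+1}}{2m+1}+xy^{2m},\qquad v=y
    \ee
    define a homeomorphism of $\R^2$ which is a diffeomorphism away from the origin. We have $du=D\,dx+k\,dy$ with $k=2m\,xy^{2m-1}$. Let $N=\R^{n+1}$ with the smooth coordinates $(u,v,z)$, and let
    \be
        g=-2\,du\,dv+2k\,dv^2+|dz|^2,
    \ee
    time oriented so that $\partial_u$ is future null. Outside the spacelike set $\Sigma=\{u=v=0\}$, this metric is smooth and equals $-2D\,dx\,dy+|dz|^2$.

    We first check the regularity of $g$. With $\varrho=|(x,y)|$, and regarding $k$ as a function of $(u,v)$, we compute
    \[
        \frac{\partial k}{\partial u}=\frac{k_x}{D}=O(\varrho^{-1}),\qquad\frac{\partial k}{\partial v}=k_y-\frac{k\,k_x}{D}=O(\varrho^{2m-1}).
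    \]
    Since $|u|\le2\varrho^{2m+1}$, the first derivative is $O(|u|^{-1/(2m+1)})$. Hence $k$ is locally H\"older continuous with exponent $2m/(2m+1)$.

    Outside $\Sigma$, a future causal curve has $\dot x,\dot y\geq0$, $\dot x+\dot y>0$ and $|\dot z|^2\le2D\dot x\dot y$. It can neither run inside $\Sigma$ nor return to $\Sigma$, so it meets $\Sigma$ at most once. If $x+y$ stays bounded towards one end of the curve, then $x$, $y$ and $z$ converge there. Consequently $\{x+y=0\}$ is met exactly once by every inextendible causal curve, and $(N,g)$ is globally hyperbolic.

    Let $F:N\to N$ be the involution that exchanges $x$ and $y$. It is a homeomorphism, and outside $\Sigma$ it is a smooth isometry preserving the time orientation. The image of a future causal curve is therefore continuous, and is future causal on either side of at most one parameter value. In adapted coordinates its speed is at most twice the derivative of its time coordinate, so it is absolutely continuous across that value. Thus $F$ preserves causal curves and their lengths, and so it preserves time separation. But
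    \[
        F(u,0,z)=\big(0,((2m+1)u)^{1/(2m+1)},z\big),
    \]
    so $Z=\Sigma$.

    It remains to exclude bubbles. Working in an open subset of $N$, write $p\preceq q$ if $q$ lies in the closure of $\check I^+(p)$. This relation is transitive because the sets $\check I^-$ are open. By smooth causality theory it holds for the endpoints of any future causal curve that misses $\Sigma$.

    It also holds for points $p$ and $q$ near a point of $\Sigma$ when $z(p)=z(q)$, $x(p)\le x(q)$ and $y(p)\le y(q)$. Indeed, we can reach points arbitrarily close to $q$ by polygons in the $(x,y)$-plane on which $\dot x,\dot y>0$ and which miss the origin. If $p\in\Sigma$, we begin with a short segment in the timelike direction $\partial_u+\partial_v$.

    Now let $\gamma$ be a future causal curve from $p$ to $q$ with $\gamma(s_0)\in\Sigma$. Take parameters $s_-\le s_0\le s_+$ close to $s_0$, where each inequality is strict unless $s_0$ is the corresponding end of the parameter interval. Let $\zeta=(0,0,z(\gamma(s_-))-z(\gamma(s_+)))$. Translation by $\zeta$ is an isometry, so the two cases just treated give
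    \[
        p\preceq\gamma(s_-)\preceq\gamma(s_+)+\zeta\preceq q+\zeta.
    \]
    Letting $s_\pm\to s_0$ we obtain $p\preceq q$. The statement for pasts follows by applying the time reversing isometry $(u,v,z)\mapsto(-u,-v,z)$.
\end{proof}

\appendix

\section{}

Here we construct the Cantor set used in the proof of Theorem~\ref{thm:sharp}(2).

\begin{lem}\label{lem:Cantor}
    For every $\alpha\in(0,1)$ there is a compact set $E\subset\R$ of Hausdorff dimension at least $1-\alpha$ such that $\dist(\cdot,E)^{-\alpha}$ is locally integrable.
\end{lem}

\begin{proof}
    Define $l_k$ by $l_k^{1-\alpha}=2^{-k}(k+1)^{-2}$, so that $l_0=1$ and $l_{k+1}<l_k/2$. Starting from $[0,1]$, we replace each interval of generation $k$ by the two closed intervals of length $l_{k+1}$ at its ends. Let $E$ be the resulting Cantor set. It has measure zero since $2^kl_k\to0$. At step $k$ we remove $2^k$ gaps of length less than $l_k$, so
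    \[
        \int_0^1\dist(x,E)^{-\alpha}\,dx\le\frac2{1-\alpha}\sum_{k\geq0}2^kl_k^{1-\alpha}<\infty.
    \]

    Consider the probability measure on $E$ that gives mass $2^{-k}$ to each interval of generation $k$. An interval of length $d\in[l_{k+1},l_k)$ meets at most two of these. Its mass is thus at most $4(k+2)^2l_{k+1}^{1-\alpha}$, which is bounded by $C(\alpha,s)\,d^s$ for every $s\in(0,1-\alpha)$. The mass distribution principle shows that $E$ has dimension at least $1-\alpha$.
\end{proof}

\end{document}
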